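\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\makeatletter
\@addtoreset{thm}{section}
\makeatother
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Identities modulo a subalgebra]
  {Fixed-point-free automorphisms satisfying an identity
   modulo a subalgebra or a subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
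Let $L$ be a Lie algebra of any dimension over any field, and let $\alpha$ be an
automorphism of $L$ such that $\alpha-1$ is surjective. We prove that, for every non-zero
polynomial $f(x)$ of degree $d$, the \emph{subalgebra} generated by $f(\alpha)L$ contains
the term $L^{(k(d))}$ of the derived series, where $k(d)$ depends on $d$ alone. This comes
from a relative form of Kreknin's theorem: in a graded Lie ring with zero neutral
component, a graded subring that contains all but $d$ of the components contains
$L^{(k(d))}$. The number of components may be infinite, and we determine exactly for which
abelian grading groups the statement holds. For torsion-free grading groups, the optimal
bound lies between $d$ and $d(d+1)/2$. We also prove the analogous theorem for finite
$p$-groups, when the eigenvalues on the coset space lie in $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

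The theory of fixed-point-free automorphisms rests on a theorem of Kreknin \cite{Kreknin}:
a Lie ring $L$ that is graded by $\Z/n\Z$ and satisfies $L_0=0$ is solvable of derived
length less than $2^n$. For prime $n$, it is nilpotent of bounded class by work of Higman
\cite{Higman} and Kreknin--Kostrikin \cite{KK}. Shalev \cite{Shalev} noticed that the
derived length is already bounded in terms of the number of non-zero components, that is,
the number of eigenvalues of the automorphism. Accordingly, the assumption of finite order
can be traded for a polynomial identity. This point of view was developed by Moens
\cite{Moens} and by Burde--Moens \cite{BM}, who bound the class of a finite group with a
fixed-point-free automorphism satisfying an irreducible identity, away from finitely many
primes.

In all of these results, the identity holds on the \emph{whole} Lie ring or group. For a
general automorphism $\alpha$ and a polynomial $f(x)$, they can only be applied to the
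quotient by the \emph{ideal} generated by $f(\alpha)L$. We will show that the
\emph{subalgebra} generated by $f(\alpha)L$ is already enough.

\begin{cor}\label{cor:main}
There is a function $k:\Z_{\geqslant 0}\longrightarrow\Z_{\geqslant 0}$ with the following
property. Let $L$ be a Lie algebra over a field $\F$ and let $\alpha$ be an automorphism of
$L$ with $(\alpha-1)L=L$. Let $f(x)=a_0+a_1x+\cdots+a_dx^d\in\F[x]$ be non-zero. Then every
subalgebra that contains
\[
\{a_0v+a_1\alpha(v)+\cdots+a_d\alpha^d(v)\mid v\in L\}
\]
also contains $L^{(k(d))}$.
\end{cor}

If $\alpha$ is locally finite, for instance if $\dim L<\infty$, then $(\alpha-1)L=L$ just
says that $\alpha$ is fixed-point-free. But we make no finiteness assumption on $L$ or on
$\alpha$. The corollary does not reduce to the earlier theorems by passing to a quotient:
even if the subalgebra contains no non-zero ideal of $L$, the automorphism may have
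infinitely many eigenvalues (Example~\ref{ex:triangular}).

We will obtain the corollary from a theorem on graded Lie rings, and we will prove a second
theorem for finite $p$-groups. Both measure a subring or subgroup by the eigenvalues that
occur outside of it.

\subsection{Relative supports and spectra}\label{sec:1.1}

\begin{defi}\label{def:supp}
Let $(\Gamma,+)$ be an abelian group, let $L=\bigoplus_{a\in\Gamma}L_a$ be a
$\Gamma$-graded Lie ring, and let $H=\bigoplus_{a\in\Gamma}H_a$ be a graded subring. The
\emph{relative support} is the set $\supp(L/H):=\{a\in\Gamma\mid H_a\ne L_a\}$.
\end{defi}

Now let $G$ be a finite $p$-group with an automorphism $\alpha$. Choose an
$\alpha$-invariant subnormal series of $G$ with elementary-abelian factors, and let
$\chi_G(x)\in\F_p[x]$ be the product of the characteristic polynomials of $\alpha$ on these
factors. By the Jordan--H\"older theorem for groups with operators, $\chi_G(x)$ does not
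depend on the series. An $\alpha$-invariant subgroup $H$ is joined to $G$ by its iterated
normalizers, so that $\chi_H(x)$ divides $\chi_G(x)$.

\begin{defi}\label{def:spec}
The \emph{relative spectrum} $\Spec(G/H)$ is the set of roots of $\chi_G(x)/\chi_H(x)$ in
$\overline{\F}_p^{\,\times}$. We write $\Spec(G)$ for $\Spec(G/1)$.
\end{defi}

We stress that $H$ need not be an ideal or a normal subgroup, and that multiplicities are
not counted.

\subsection{Main results}\label{sec:1.2}

\begin{defi}\label{def:tc}
An abelian group is \emph{torsion-cyclic} if all of its finite subgroups are cyclic.
\end{defi}

Cyclic groups, torsion-free abelian groups, and multiplicative groups of fields are
torsion-cyclic. Throughout the paper, $k$ is the function of Definition~\ref{def:k}.

\begin{thm}[Lie rings]\label{thm:lie}
Let $L$ be a Lie ring that is graded by a torsion-cyclic group $\Gamma$, and suppose that
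$L_0=0$. Let $H$ be a graded subring with $|\supp(L/H)|\leqslant d$. Then
$L^{(k(d))}\subseteq H$. If $\Gamma$ is torsion-free, then $L^{(d(d+1)/2)}\subseteq H$.
\end{thm}

For the proof, we attach a number $\kappa(W)$ to every finite subset $W$ of $\Gamma$ (in
Definition~\ref{def:kappa}) and we bound it in terms of $|W|$ (in
Proposition~\ref{prop:uniform}). We then argue by induction on $\kappa(\supp(L/H))$. The
induction step uses the stabilizer in $L$ of a homogeneous functional on an ideal. If the
functional has degree $w$, then $L_0=0$ forces its stabilizer to contain $L_w$. So the
stabilizer is a subring whose relative support omits $w$.

A bound on the derived length of the associated Lie ring of a $p$-group does not give the
same bound for the group. But stabilizers also make sense in groups, and so the argument
can be carried out in the group itself.

\begin{thm}[Finite $p$-groups]\label{thm:group}
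Let $G$ be a finite $p$-group with a fixed-point-free automorphism $\alpha$, and let $H$ be
an $\alpha$-invariant subgroup. Suppose that $\Spec(G/H)$ is contained in $\F_p$ and has at
most $d$ elements. Then $G^{(2k(d))}\subseteq H$.
\end{thm}

In other words, $G$ acts on the cosets of $H$ as a group of $d$-bounded derived length,
whatever the prime, the index of $H$, and the order of $\alpha$ may be. In terms of the
ordered identities of \cite{BM}, we obtain the following counterpart of
Corollary~\ref{cor:main}.

\begin{cor}\label{cor:group}
Let $f(x)=a_0+a_1x+\cdots+a_dx^d\in\Z[x]$, and let $p$ be a prime modulo which $f(x)$ is
non-zero and splits into linear factors. Let $G$ be a finite $p$-group with a
fixed-point-free automorphism $\alpha$. Then
\[
G^{(2k(d))}\subseteq
\langle g^{a_0}\cdot\alpha(g)^{a_1}\cdots\alpha^d(g)^{a_d}\mid g\in G\rangle .
\]
\end{cor}

We record two further applications. The first one concerns derivations.

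\begin{cor}\label{cor:der}
Let $L$ be a Lie algebra over a field $\F$ of characteristic $0$ with a surjective
derivation $D$, and let $f(x)\in\F[x]$ be non-zero of degree $d$. Then the subalgebra
generated by $f(D)L$ contains $L^{(d(d+1)/2)}$.
\end{cor}

The second one shows that Kreknin's theorem holds for each component separately.

\begin{cor}\label{cor:local}
Let $L$ be a Lie ring that is graded by a torsion-cyclic group $\Gamma$, with $L_0=0$, and
fix $a\in\Gamma$.
\begin{itemize}
\item[(a)] If $[L_a,L_b]\ne 0$ for at most $d$ elements $b$, then $[L_a,L^{(k(d))}]=0$.
\item[(b)] If $[L_b,L_{a-b}]\ne 0$ for at most $d$ elements $b$, then
$L_a\cap L^{(k(d)+1)}=0$.
\end{itemize}
\end{cor}

\subsection{Remarks}\label{sec:1.3}

Apart from the values of the bounds, the theorems of Kreknin and Shalev are the case $H=0$
of Theorem~\ref{thm:lie}. The closest earlier result that allows unboundedly many
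components is due to Khukhro \cite{Khukhro2008}. He bounds the derived length of a
$\Z/n\Z$-graded Lie ring with $L_0=0$ in which the hypothesis of
Corollary~\ref{cor:local}\,(a) holds for \emph{every} $a$. For $f(D)=0$, the conclusion of
Corollary~\ref{cor:der} is known in the form of nilpotency; see Jacobson \cite{Jacobson}
for finite dimension and Burde--Moens \cite{BMder} in general. By the Cayley--Hamilton
theorem, Corollaries~\ref{cor:main} and \ref{cor:der} apply to every invariant subalgebra
of finite codimension $d$. They also show that, if $L$ is perfect, then it is generated by
$f(\alpha)L$, respectively $f(D)L$, for every non-zero $f(x)$.

The examples of Section~\ref{sec:7.3} delimit the results. Theorem~\ref{thm:lie} fails for
every abelian group that is not torsion-cyclic. The derived series cannot be replaced with
the lower central series, and no bound can be smaller than $d$. In
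Corollary~\ref{cor:main}, it is not enough for $\alpha-1$ to be injective.

Let us also say what we do not prove. The general bound $k(d)$ comes from a compactness
argument, and we do not improve the numerical bounds of \cite{Kreknin,KK} for $H=0$. In
particular, we do not decide whether the derived length in Kreknin's theorem is polynomial
in $n$. We also do not know whether the assumption $\Spec(G/H)\subseteq\F_p$ can be removed
from Theorem~\ref{thm:group}.

\subsection{Overview}\label{sec:1.4}

Section~\ref{sec:2} fixes the notation and recalls standard facts. Section~\ref{sec:3}
treats the invariant $\kappa$ and involves only abelian groups. Theorem~\ref{thm:lie} is
proved in Section~\ref{sec:4}. Section~\ref{sec:5} contains three lemmas on actions of
$p$-groups, from which Theorem~\ref{thm:group} is derived in Section~\ref{sec:6}. The
corollaries and the examples are in Section~\ref{sec:7}.

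\section{Preliminaries}\label{sec:2}

For a Lie ring or a group $J$, we denote the derived series by
$J=J^{(0)}\supseteq J^{(1)}\supseteq\cdots$ and the lower central series by
$J=\gamma_1(J)\supseteq\gamma_2(J)\supseteq\cdots$. We have
$[\gamma_m(J),\gamma_n(J)]\subseteq\gamma_{m+n}(J)$, and therefore
\begin{equation}\label{eq:series}
J^{(n)}\subseteq\gamma_{2^n}(J).
\end{equation}
We write $[A,{}_nJ]$ for $[A,J,\ldots,J]$ with $n$ copies of $J$. If $M$ is a module for a
Lie ring $P$, then $P^nM$ is the span of all $x_1\cdots x_nm$ with $x_i\in P$ and $m\in M$.

\begin{lem}[{\cite[Theorem 1.6.1]{Khukhro1993}}]\label{lem:fpf}
A fixed-point-free automorphism of a finite group induces a fixed-point-free automorphism
on every invariant section. In particular, if $G$ is a finite $p$-group with a
fixed-point-free automorphism, then $1\notin\Spec(G)$.
\end{lem}

\begin{lem}\label{lem:spec}
Let $G$ be a finite $p$-group with an automorphism $\alpha$, and let $K\subseteq H$ and $A$
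be $\alpha$-invariant subgroups, with $A$ normal in $G$.
\begin{itemize}
\item[(a)] $\Spec(G/K)=\Spec(G/H)\cup\Spec(H/K)$.
\item[(b)] $\Spec((G/A)/(HA/A))=\Spec(G/HA)\subseteq\Spec(G/H)$.
\item[(c)] $\Spec(A/(A\cap H))=\Spec(HA/H)\subseteq\Spec(G/H)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is clear from the definition. The other two parts follow from (a) and the
identities $\chi_G=\chi_{G/A}\chi_A$ and
$\chi_{HA}=\chi_{HA/A}\chi_A=\chi_H\chi_A/\chi_{A\cap H}$.
\end{proof}

\begin{lem}\label{lem:primary}
Let $M$ and $M'$ be finite abelian $p$-groups on which $\alpha$ acts by automorphisms.
\begin{itemize}
\item[(a)] We have $\Spec(M\otimes M')\subseteq\Spec(M)\cdot\Spec(M')$ and
$\Spec(\Hom(M,M'))\subseteq\Spec(M')\cdot\Spec(M)^{-1}$.
\item[(b)] If $\Spec(M)\subseteq\F_p$, then there is a unique $\alpha$-invariant
decomposition $M=\bigoplus_{w\in\F_p^{\times}}M_w$ with $\Spec(M_w)\subseteq\{w\}$. It is
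respected by $\alpha$-equivariant homomorphisms.
\end{itemize}
\end{lem}

\begin{proof}
(a) The right exactness of $\otimes$ and the left exactness of $\Hom$ reduce the statement
to vector spaces over $\F_p$, where it is clear. (b) This is the primary decomposition of
$M$ as a finite $\Z[\alpha]$-module.
\end{proof}

\section{The invariant $\kappa$ and its properties}\label{sec:3}

In this section, $(\Gamma,+)$ is an abelian group. The definitions will later also be used
in multiplicative notation.

\subsection{Flat sets and layerings}\label{sec:3.1}

\begin{defi}\label{def:flat}
A finite subset $Y$ of $\Gamma$ is \emph{flat} if there is an injective map
$\lambda:Y\longrightarrow\R$ such that, for all $y_1,\ldots,y_4\in Y$,
\[
y_1-y_2=y_3-y_4\quad\Longrightarrow\quad
\lambda(y_1)-\lambda(y_2)=\lambda(y_3)-\lambda(y_4).
\]
\end{defi}

Subsets of flat sets are flat. The basic source of flat sets is the following.

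\begin{lem}\label{lem:flat}
A finite subset $Y$ of $\Gamma$ is flat if no difference of two distinct elements of $Y$
has finite order.
\end{lem}

\begin{proof}
The quotient of $\langle Y\rangle$ by its torsion subgroup is free abelian of finite rank,
so it embeds into $\R$. The resulting homomorphism $\langle Y\rangle\longrightarrow\R$ is
injective on $Y$.
\end{proof}

\begin{defi}\label{def:layering}
A \emph{layering} of a finite subset $W$ of $\Gamma$ is an ordered partition
$(W_1,\ldots,W_s)$ of $W$ into non-empty flat sets. We put
$W_{>i}:=W_{i+1}\cup\cdots\cup W_s$. For $w\in W_i$, the \emph{successor} of $W$ at $w$ is
\[
W[w]:=\bigl(W\cup(W_i-W_{>i})\bigr)\setminus\{w\},
\]
where $W_i-W_{>i}=\{u-v\mid u\in W_i,\ v\in W_{>i}\}$.
\end{defi}

So a successor loses one element but may gain many others. It always lies in the subgroup
generated by $W$.

\begin{defi}\label{def:kappa}
We define by recursion on $t\in\Z_{\geqslant 0}$ when a finite subset $W$ of $\Gamma$ is
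\emph{$t$-reducible}. The empty set is $t$-reducible for every $t$. A non-empty set $W$ is
$t$-reducible if $t\geqslant|W|$ and if $W$ has a layering all of whose successors are
$(t-|W|)$-reducible. We let $\kappa(W)$ be the least $t$ for which $W$ is $t$-reducible,
and we put $\kappa(W):=\infty$ if there is no such $t$.
\end{defi}

By induction, a $t$-reducible set is also $(t+1)$-reducible. So $W$ is $t$-reducible if and
only if $\kappa(W)\leqslant t$.

\subsection{Bounds for $\kappa$}\label{sec:3.2}

\begin{lem}\label{lem:kappaflat}
If $W$ is flat and $|W|\leqslant d$, then $\kappa(W)\leqslant d(d+1)/2$.
\end{lem}

\begin{proof}
For the layering with a single layer, the successors are the flat sets $W\setminus\{w\}$.
So the claim follows by induction on $|W|$.
\end{proof}

The next proof orders residues as in Kreknin's original argument \cite{Kreknin}.

\begin{lem}\label{lem:finite}
If $\Gamma$ is torsion-cyclic, then $\kappa(W)<\infty$ for every finite subset $W$ of
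$\Gamma$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is finitely generated, so that $\Gamma=\Z^r\times\Z/m\Z$ with
$m\geqslant 1$. For $a\in\Gamma$, let $\theta(a)\in\{0,\ldots,m-1\}$ represent the last
coordinate of $a$. For a finite set $W$, put $W(c):=\{w\in W\mid\theta(w)=c\}$, and call
$(|W(0)|,\ldots,|W(m-1)|)$ the type of $W$. The lexicographic order on types is a
well-order, so we may use induction on the type.

Let $W\ne\emptyset$. By Lemma~\ref{lem:flat}, the non-empty sets among
$W(0),\ldots,W(m-1)$, in this order, form a layering. Let $w\in W(c)$. Each element of
$W[w]\setminus W$ has the form $u-v$ with $\theta(u)=c<\theta(v)\leqslant m-1$, and then
\[
\theta(u-v)=m+c-\theta(v)>c .
\]
So passing from $W$ to $W[w]$ leaves $W(0),\ldots,W(c-1)$ unchanged and removes one element
from $W(c)$. Each of the finitely many successors therefore has a smaller type, and
$\kappa(W)\leqslant|W|+\max_{w}\kappa(W[w])<\infty$.
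\end{proof}

\begin{defi}\label{def:k}
We let $k(d)$ be the supremum of $\kappa(W)$, where $W$ runs over all subsets with at most
$d$ elements of all torsion-cyclic groups.
\end{defi}

\begin{prop}\label{prop:uniform}
For every $d\in\Z_{\geqslant 0}$, we have $k(d)<\infty$.
\end{prop}

\begin{proof}
We first claim that, for fixed $d\geqslant 1$ and $t\geqslant 0$, the condition
$\kappa(\{w_1,\ldots,w_d\})\leqslant t$ is a finite Boolean combination, independent of
$\Gamma$, of equations $n_1w_1+\cdots+n_dw_d=0$ with $n_i\in\Z$. Indeed, which subsets of
$W=\{w_1,\ldots,w_d\}$ are flat depends only on which of the equations $w_i-w_j=w_l-w_m$
hold. Once we also know which of the equations $w_i=w_j-w_l$ hold, each successor of each
layering is enumerated by a known list of forms $w_i$ and $w_j-w_l$. So the claim follows
by induction on $t$, for all $d$ at once.

Now suppose that $k(d)=\infty$. For every $n$, choose a torsion-cyclic group $\Gamma_n$ and
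elements $w_{1,n},\ldots,w_{d,n}\in\Gamma_n$, not necessarily distinct, with
$\kappa(\{w_{1,n},\ldots,w_{d,n}\})>n$. Let $\Gamma$ be a non-principal ultraproduct of the
$\Gamma_n$ and let $w_i\in\Gamma$ be the class of $(w_{i,n})_n$. An abelian group is
torsion-cyclic if and only if, for every prime $q$, the equation $qx=0$ has at most $q$
solutions. So $\Gamma$ is torsion-cyclic by {\L}o\'s's theorem. By the same theorem and the
claim, $\kappa(\{w_1,\ldots,w_d\})>t$ for every $t$. This contradicts
Lemma~\ref{lem:finite}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lie}}\label{sec:4}

In this section, all gradings are by an arbitrary abelian group $\Gamma$.

\subsection{Modules with flat support}\label{sec:4.1}

We begin with a lowest-weight argument. The same doubling bounds the Loewy length of a
quasi-hereditary algebra; cf. Dlab--Ringel \cite{DR}.

\begin{lem}\label{lem:loewy}
Let $P$ be a graded Lie ring with $P_0=0$, and let $M$ be a graded $P$-module whose support
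is contained in a flat set $Y$ with $r$ elements. Then $P^{2^r-1}M=0$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\lambda$ be as in
Definition~\ref{def:flat}. If $P_a$ acts non-trivially on $M$, then $a=y'-y$ for distinct
$y,y'\in Y$, and the non-zero number $\lambda(y')-\lambda(y)$ depends only on $a$. We call
the elements of $P_a$ \emph{raising} or \emph{lowering} according to its sign.

Let $E\subseteq\End(M)$ be the span of all non-empty products of elements of $P$.
Interchanging two adjacent homogeneous factors changes a product by a shorter, non-empty
product of homogeneous factors. So $E$ is spanned by the non-empty products in which all
raising factors stand to the left of all lowering factors.

Choose $y\in Y$ with $\lambda(y)$ minimal. Lowering elements annihilate $M_y$. Hence $EM_y$
is spanned by the images of $M_y$ under non-empty products of raising elements, and so its
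component of degree $y$ is zero. Consider the graded submodules $M'':=EM_y$ and
$M':=M_y+EM_y$. Both $M/M'$ and $M''$ are supported in $Y\setminus\{y\}$. With
$n:=2^{r-1}-1$, we therefore have $P^nM\subseteq M'$, $PM'\subseteq M''$, and $P^nM''=0$.
Since $2n+1=2^r-1$, we are done.
\end{proof}

\subsection{Stabilizers of functionals}\label{sec:4.2}

The subring $S$ in the next proof is a stabilizer of the kind that is familiar from the
orbit method; cf. \cite{Dixmier}.

\begin{prop}\label{prop:liestep}
Let $L$ be a graded Lie ring with $L_0=0$. Let $W$ be a finite set with a layering
$(W_1,\ldots,W_s)$, and let $H$ be a graded subring with $\supp(L/H)\subseteq W$. Suppose
that a graded ideal $J$ is contained in every graded subring $S$ that satisfies
$\supp(L/S)\subseteq W[w]$ for some $w\in W$. Then
\[
[L,{}_NJ]\subseteq H,\qquad\text{where } N:=2^{|W|}-1 .
\]
\end{prop}

\begin{proof}
Let $\pi:L\longrightarrow L/H$ be the projection, which is a map of graded $H$-modules. Put
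$n_i:=2^{|W_i|}-1$. Since $n_1+\cdots+n_s\leqslant N$, it suffices to prove the following
statement and to apply it for $i=1,\ldots,s$ in turn.
\begin{quote}
If $A$ is a graded ideal of $L$ and $\pi(A)$ is supported in $W_i\cup W_{>i}$, then
$\pi([A,{}_{n_i}J])$ is supported in $W_{>i}$.
\end{quote}
Let $M$ be the graded $H$-module $\pi(A)$ and let $U$ be the sum of its components with
degree in $W_{>i}$. Then $P:=\{x\in H\mid xU\subseteq U\}$ is a graded subring. It contains
$H_a$ for every $a\notin W_i-W_{>i}$, so that
\begin{equation}\label{eq:suppP}
\supp(L/P)\subseteq W\cup(W_i-W_{>i}).
\end{equation}
The graded $P$-module $\overline M:=M/U$ is supported in the flat set $W_i$. So
Lemma~\ref{lem:loewy} gives $P^{n_i}\overline M=0$.

For a graded ideal $B$ of $L$ with $B\subseteq A$, let $\overline B$ be its image in
$\overline M$. This is a graded $P$-submodule. We claim that
\begin{equation}\label{eq:layer}
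\overline{[B,J]}\subseteq P\,\overline B .
\end{equation}
Fix $w\in W_i$, let $Q$ be the component of degree $w$ of $\overline B/P\,\overline B$, and
let $\varphi:B\longrightarrow Q$ be the natural map. Define
\[
S:=\{x\in L\mid\varphi([x,B])=0\}.
\]
Since $\varphi$ vanishes on all components of $B$ other than $B_w$, the subgroup $S$ is
graded. It is a subring: $B$ is an ideal, so for $x,y\in S$ and $b\in B$ we have
\[
\varphi([[x,y],b])=\varphi([x,[y,b]])-\varphi([y,[x,b]])=0 .
\]
It contains $P$, by the definition of $Q$. And it contains $L_w$, because
\[
\varphi([L_w,B])=\varphi([L_w,B_0])=0 .
\]
Together with \eqref{eq:suppP}, this shows that $\supp(L/S)\subseteq W[w]$. Hence
$J\subseteq S$, that is, $\varphi([B,J])=0$. As this holds for every $w\in W_i$, we obtain
\eqref{eq:layer}.

We now apply \eqref{eq:layer} to the ideals $B=A,[A,J],[A,{}_2J],\ldots$ and find
$\overline{[A,{}_{n_i}J]}\subseteq P^{n_i}\overline M=0$. So
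$\pi([A,{}_{n_i}J])\subseteq U$, as required.
\end{proof}

\begin{thm}\label{thm:liekappa}
Let $L$ be a graded Lie ring with $L_0=0$, and let $H$ be a graded subring. If
$\supp(L/H)\subseteq W$ for a finite set $W$ with $\kappa(W)<\infty$, then
$L^{(\kappa(W))}\subseteq H$.
\end{thm}

\begin{proof}
We use induction on $\kappa(W)$. If $W=\emptyset$, then $H=L$. Otherwise, put
$t:=\kappa(W)-|W|$ and choose a layering with $\kappa(W[w])\leqslant t$ for all $w\in W$.
By the induction hypothesis, $J:=L^{(t)}$ satisfies the assumption of
Proposition~\ref{prop:liestep}. With $N=2^{|W|}-1$ and \eqref{eq:series}, we get
\[
L^{(\kappa(W))}=J^{(|W|)}\subseteq\gamma_{N+1}(J)\subseteq[L,{}_NJ]\subseteq H . \qedhere
\]
\end{proof}

Theorem~\ref{thm:lie} follows by taking $W:=\supp(L/H)$. We use
Proposition~\ref{prop:uniform} in general, and Lemmas~\ref{lem:flat} and
\ref{lem:kappaflat} if $\Gamma$ is torsion-free.

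\section{Auxiliary results for $p$-groups}\label{sec:5}

Let $G$ be a finite $p$-group with an automorphism $\alpha$. By a \emph{$(G,\alpha)$-module}
we mean a finite abelian $p$-group $M$ on which $G$ and $\alpha$ act by automorphisms in
such a way that $\alpha(gm)=\alpha(g)\alpha(m)$. The subgroups $[M,{}_nG]$ are then
invariant under $G$ and $\alpha$, and they vanish for large $n$.

\subsection{The relative spectrum of a stabilizer}\label{sec:5.1}

\begin{lem}\label{lem:orbit}
Let $X$ be a $(G,\alpha)$-module with a submodule $X'$. Let $x\in X$ satisfy $\alpha(x)=x$
and $gx-x\in X'$ for all $g\in G$. Then the stabilizer $S$ of $x$ in $G$ is
$\alpha$-invariant, and $\Spec(G/S)\subseteq\Spec(X')$.
\end{lem}

\begin{proof}
Put $X^n:=[X',{}_nG]$ and let $G^n$ be the stabilizer of $x+X^n\in X/X^n$. These are
$\alpha$-invariant subgroups that descend from $G^0=G$ to $S$. Since
$ghx-x=g(hx-x)+(gx-x)$, the map
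\[
G^n\longrightarrow X^n/X^{n+1}:g\longmapsto gx-x+X^{n+1}
\]
is a homomorphism. It is $\alpha$-equivariant and has kernel $G^{n+1}$. So
$\Spec(G^n/G^{n+1})\subseteq\Spec(X')$, and we conclude with Lemma~\ref{lem:spec}\,(a).
\end{proof}

\begin{lem}\label{lem:normalizer}
Let $M$ be a $(G,\alpha)$-module and let $U$ be an $\alpha$-invariant subgroup of $M$. Then
$P:=\{g\in G\mid gU=U\}$ is $\alpha$-invariant, and
\[
\Spec(G/P)\subseteq\Spec(M/U)\cdot\Spec(U)^{-1}.
\]
\end{lem}

\begin{proof}
Put $M^n:=[M,{}_nG]$ and $U^n:=U+M^n$, and let $G^n$ be the stabilizer of the subgroup
$U^n$. Since $U^n=U^{n+1}+M^n$, these $\alpha$-invariant subgroups descend from $G^0=G$ to
$P$.

Fix $n$ and let $X:=\Hom(U^n,U^n/U^{n+1})$. This is a $(G^n,\alpha)$-module for the actions
$g\xi:=\xi\circ g^{-1}$ and $\alpha(\xi):=\alpha\circ\xi\circ\alpha^{-1}$. The maps that
vanish on $M^n$ form a submodule $X'\cong\Hom(U^n/M^n,U^n/U^{n+1})$. Let $x\in X$ be the
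quotient map. It is fixed by $\alpha$. For $g\in G^n$ and $m\in M^n$, we have
$g^{-1}m-m\in M^{n+1}\subseteq U^{n+1}$, so that $gx-x\in X'$. The stabilizer of $x$ in
$G^n$ preserves $\ker x=U^{n+1}$ and is therefore contained in $G^{n+1}$. So
Lemmas~\ref{lem:orbit} and \ref{lem:spec}\,(a) give $\Spec(G^n/G^{n+1})\subseteq\Spec(X')$.

Finally, $U^n/M^n$ is a quotient of $U$, and $U^n/U^{n+1}$ is a section of $M/U$. The claim
now follows from Lemmas~\ref{lem:primary}\,(a) and \ref{lem:spec}\,(a).
\end{proof}

\subsection{Modules with flat spectrum}\label{sec:5.2}

\begin{lem}\label{lem:grouploewy}
Suppose that $1\notin\Spec(G)$. Let $M$ be a $(G,\alpha)$-module whose spectrum is
contained in a flat subset $Y$ of $\F_p^{\times}$ with $r$ elements. Then
$[M,{}_{2^r-1}G]=0$.
\end{lem}

\begin{proof}
Put $M^j:=[M,{}_jG]$ and $\gr M:=\bigoplus_{j\geqslant 0}M^j/M^{j+1}$. For $n\geqslant 1$,
let $G^n$ be the $\alpha$-invariant subgroup of all $g$ with $(g-1)M^j\subseteq M^{j+n}$
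for every $j$. Then $G^1=G$. For $g\in G^n$, let $\sigma_n(g)$ be the endomorphism of
degree $n$ that $g-1$ induces on $\gr M$. The map $\sigma_n:G^n\longrightarrow\End(\gr M)$
is an $\alpha$-equivariant homomorphism to the additive group. The identity
\[
g^{-1}h^{-1}gh-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)
\]
shows that $[G^m,G^n]\subseteq G^{m+n}$ and
$\sigma_{m+n}([g,h])=[\sigma_m(g),\sigma_n(h)]$. So $P:=\bigoplus_n\sigma_n(G^n)$ is an
$\alpha$-invariant Lie subring of $\End(\gr M)$, and
\[
\Spec(P)\subseteq\Spec(G)\cap Y\cdot Y^{-1}\subseteq\F_p^{\times}\setminus\{1\}.
\]
By Lemma~\ref{lem:primary}, the primary decompositions make $P$ a Lie ring graded by
$\F_p^{\times}$, with zero neutral component, and they make $\gr M$ a graded $P$-module
that is supported in $Y$. With $n:=2^r-1$, Lemma~\ref{lem:loewy} gives $P^n\gr M=0$. But
$M^n/M^{n+1}=\sigma_1(G)^n(M/M^1)$. So $M^n=M^{n+1}$, and therefore $M^n=0$.
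\end{proof}

\section{Proof of Theorem~\ref{thm:group}}\label{sec:6}

In this section, $G$ is a finite $p$-group with a fixed-point-free automorphism $\alpha$,
``invariant'' means $\alpha$-invariant, and $W$ is a subset of the cyclic group
$(\F_p^{\times},\cdot)$. We first adapt Proposition~\ref{prop:liestep} to abelian normal
subgroups.

\begin{prop}\label{prop:groupstep}
Let $(W_1,\ldots,W_s)$ be a layering of $W$, and let $H$ be an invariant subgroup with
$\Spec(G/H)\subseteq W$. Suppose that an invariant normal subgroup $J$ is contained in
every invariant subgroup $S$ that satisfies $\Spec(G/S)\subseteq W[w]$ for some $w\in W$.
Put $N:=2^{|W|}-1$.
\begin{itemize}
\item[(a)] For every abelian invariant normal subgroup $A$, we have $[A,{}_NJ]\subseteq H$.
\item[(b)] We have $\gamma_{2N+1}(J)\subseteq H$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Conjugation makes $M:=A/(A\cap H)$ an $(H,\alpha)$-module, and $\Spec(M)\subseteq W$ by
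Lemma~\ref{lem:spec}\,(c). Put $n_i:=2^{|W_i|}-1$. As before, it suffices to prove the
following for all such $A$: if $\Spec(M)\subseteq W_i\cup W_{>i}$, then the image of
$[A,{}_{n_i}J]$ in $M$ is contained in $U:=\bigoplus_{w\in W_{>i}}M_w$.

Let $P:=\{h\in H\mid hU=U\}$. By Lemmas~\ref{lem:normalizer} and \ref{lem:spec}\,(a),
\begin{equation}\label{eq:specP}
\Spec(G/P)\subseteq W\cup W_i\cdot(W_{>i})^{-1}.
\end{equation}
The $(P,\alpha)$-module $\overline M:=M/U$ has its spectrum in the flat set $W_i$. So
Lemmas~\ref{lem:fpf} and \ref{lem:grouploewy} give $[\overline M,{}_{n_i}P]=0$.

Let $B\subseteq A$ be an invariant normal subgroup of $G$, with image $\overline B$ in
$\overline M$. Fix $w\in W_i$, let $Q$ be the primary component
$(\overline B/[\overline B,P])_w$, and let $\varphi:B\longrightarrow Q$ be the natural map.
We make $\Hom(B,Q)$ a $(G,\alpha)$-module by letting $G$ act by conjugation on $B$ and
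trivially on $Q$. The element $\varphi$ of this module is fixed by $\alpha$ and by $P$. Let
$S\supseteq P$ be its stabilizer in $G$. By Lemmas~\ref{lem:orbit} and
\ref{lem:primary}\,(a),
\[
\Spec(G/S)\subseteq\Spec(\Hom(B,Q))\subseteq w\cdot\Spec(B)^{-1}.
\]
Since $1\notin\Spec(B)$, we see that $w\notin\Spec(G/S)$. We also have
$\Spec(G/S)\subseteq\Spec(G/P)$, so \eqref{eq:specP} gives $\Spec(G/S)\subseteq W[w]$.
Hence $J\subseteq S$, which means that $\varphi$ vanishes on $[B,J]$.

As this holds for every $w\in W_i$, we have $\overline{[B,J]}\subseteq[\overline B,P]$.
Applying this to $B=A,[A,J],[A,{}_2J],\ldots$, we find
$\overline{[A,{}_{n_i}J]}\subseteq[\overline M,{}_{n_i}P]=0$, as required.

(b) Let $n\geqslant N+1$. By Lemmas~\ref{lem:fpf} and \ref{lem:spec}\,(b), the assumptions
of the proposition are inherited by the images of $H$ and $J$ in $G/\gamma_{n+N+1}(J)$. The
image of $\gamma_n(J)$ in this quotient is abelian, because $2n\geqslant n+N+1$. So (a)
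gives
\[
\gamma_{n+N}(J)\subseteq H\cdot\gamma_{n+N+1}(J).
\]
The subgroups $H\cdot\gamma_j(J)$ with $j\geqslant 2N+1$ therefore all coincide. Since $J$
is nilpotent, they are equal to $H$.
\end{proof}

\begin{thm}\label{thm:groupkappa}
If $H$ is an invariant subgroup with $\Spec(G/H)\subseteq W$, then
$G^{(2\kappa(W))}\subseteq H$.
\end{thm}

\begin{proof}
We use induction on $\kappa(W)$, which is finite by Lemma~\ref{lem:finite}. If
$W=\emptyset$, then $\chi_H=\chi_G$, so that $|H|=|G|$. Otherwise, put $t:=\kappa(W)-|W|$
and choose a layering with $\kappa(W[w])\leqslant t$ for all $w\in W$. The successors are
again subsets of $\F_p^{\times}$. By the induction hypothesis, $J:=G^{(2t)}$ satisfies the
assumption of Proposition~\ref{prop:groupstep}. Since $2N+1<2^{|W|+1}\leqslant 2^{2|W|}$,
we obtain from \eqref{eq:series} that
\[
G^{(2\kappa(W))}=J^{(2|W|)}\subseteq\gamma_{2N+1}(J)\subseteq H . \qedhere
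\]
\end{proof}

Theorem~\ref{thm:group} is the case $W:=\Spec(G/H)$. If this set is flat, then
Lemma~\ref{lem:kappaflat} gives the explicit bound $d(d+1)$.

\section{Proof of the corollaries, and examples}\label{sec:7}

\subsection{Proof of Corollaries~\ref{cor:main} and \ref{cor:der}}\label{sec:7.1}

The Lie algebra $L$ need not contain any eigenvectors. We will find them in its completion
for the standard filtration defined by a subalgebra; cf. Guillemin--Sternberg \cite{GS}. An
operator is \emph{algebraic} if it is annihilated by a non-zero polynomial.

\begin{prop}\label{prop:completion}
Let $L$ be a Lie algebra over an algebraically closed field $\F$. Let $\alpha$ be an
automorphism with $(\alpha-1)L=L$, and let $H$ be a subalgebra with $\alpha(H)=H$. Suppose
that $\alpha$ is algebraic on $L/H$, with set of eigenvalues
$W\subseteq(\F^{\times},\cdot)$. Then $L^{(\kappa(W))}\subseteq H$.

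In characteristic $0$, the same holds for a surjective derivation $D$ with
$D(H)\subseteq H$, where now $W\subseteq(\F,+)$.
\end{prop}

\begin{proof}
Put $H^0:=H$ and $H^{j+1}:=\{x\in H^j\mid[x,L]\subseteq H^j\}$. By induction, these are
subalgebras with $\alpha(H^j)=H^j$, and $H^{j+1}$ is the kernel of the action of $H^j$ on
$V^j:=L/H^j$. So $H^j/H^{j+1}$ embeds into $\End(V^j)$, equivariantly for the action of
$\alpha$ by conjugation. If $\alpha$ is algebraic on $V^j$, then it is algebraic on
$\End(V^j)$, and hence on $V^{j+1}$. So each $V^j$ is a finite direct sum of generalized
eigenspaces $V^j_{\mu}$ with $\mu\in\F^{\times}$. The operator $\alpha-1$ is both
surjective and nilpotent on $V^j_1$, so that $V^j_1=0$.

The bracket induces $\alpha$-equivariant bilinear maps
\begin{equation}\label{eq:bracket}
V^{j+1}\times V^{j+1}\longrightarrow V^j ,
\end{equation}
and these send $V^{j+1}_{\mu}\times V^{j+1}_{\nu}$ into $V^j_{\mu\nu}$. They make
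$\varprojlim V^j$ a Lie algebra, which contains the $\F^{\times}$-graded subalgebra
\[
\widetilde L:=\bigoplus_{\mu\in\F^{\times}}\widetilde L_{\mu},\qquad
\widetilde L_{\mu}:=\varprojlim_j V^j_{\mu} .
\]
Its neutral component $\widetilde L_1$ is zero. The maps
$V^{j+1}_{\mu}\longrightarrow V^j_{\mu}$ are surjective, so $\widetilde L$ maps onto every
$V^j$. The kernel $\widetilde H$ of $\widetilde L\longrightarrow V^0=L/H$ is a graded
subalgebra with $\supp(\widetilde L/\widetilde H)=W$. Put $t:=\kappa(W)$, which is finite
by Lemma~\ref{lem:finite}. Theorem~\ref{thm:liekappa} gives
$\widetilde L^{(t)}\subseteq\widetilde H$.

The ideal $L^{(t)}$ is spanned by the balanced brackets $\delta_t(x_1,\ldots,x_{2^t})$ of
depth $t$. By \eqref{eq:bracket}, the image of such a bracket in $V^0$ depends only on the
images of the $x_i$ in $V^t$. These images lift to $\widetilde L$, so the image of the
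bracket in $V^0$ is zero. This proves $L^{(t)}\subseteq H$.

For a derivation, the proof is the same. Now $D$ acts on $\End(V^j)$ by commutators, we
have $V^j_0=0$, and \eqref{eq:bracket} adds the eigenvalues.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:main} and \ref{cor:der}]
Let $H$ be the subalgebra generated by $f(\alpha)L$. The formation of $H$ and of the
derived series commutes with extension of scalars, so we may assume that $\F$ is
algebraically closed. We have $\alpha(H)=H$, and $f(\alpha)$ annihilates $L/H$. So
Proposition~\ref{prop:completion} applies with $|W|\leqslant d$, and
$\kappa(W)\leqslant k(d)$ because $\F^{\times}$ is torsion-cyclic. For a derivation in
characteristic $0$, we argue in the same way. The group $(\F,+)$ is torsion-free, so that
$\kappa(W)\leqslant d(d+1)/2$ by Lemmas~\ref{lem:flat} and \ref{lem:kappaflat}.
\end{proof}

By the same two lemmas, $k(d)$ can be replaced with $d(d+1)/2$ in Corollary~\ref{cor:main}
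whenever no quotient of two distinct non-zero roots of $f(x)$ is a root of unity.

\subsection{Proof of Corollaries~\ref{cor:group} and \ref{cor:local}}\label{sec:7.2}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Let $H$ be the subgroup on the right-hand side. It is $\alpha$-invariant. Let $(G^j)_j$ be
a characteristic central series of $G$ with elementary-abelian factors. Then $HG^{j+1}$ is
normal in $HG^j$, with quotient $G^j/(H\cap G^j)G^{j+1}$. For $g\in G^j$, the element
$g^{a_0}\cdots\alpha^d(g)^{a_d}$ lies in $H\cap G^j$. So $f(\alpha)$ annihilates this
quotient. By Lemma~\ref{lem:spec}\,(a), the set $\Spec(G/H)$ consists of roots of $f(x)$
modulo $p$, and Theorem~\ref{thm:group} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
(a) The centralizer of $L_a$ is a graded subring that contains all but at most $d$
components. By Theorem~\ref{thm:lie}, it contains $L^{(k(d))}$. (b) Let $S$ be the set of
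all $x\in L$ such that every element of $[x,L]$ has zero component in degree $a$. As in the
proof of Proposition~\ref{prop:liestep}, this is a graded subring. It contains $L_b$
whenever $[L_b,L_{a-b}]=0$. So $L^{(k(d))}\subseteq S$, and the graded ideal
$L^{(k(d)+1)}\subseteq[S,L]$ meets $L_a$ trivially.
\end{proof}

\subsection{Examples}\label{sec:7.3}

The Lie algebras in these examples are all well known.

\begin{ex}[Triangular vector fields]\label{ex:triangular}
Let $d\geqslant 2$ and let
\[
L:=\bigoplus_{1\leqslant i\leqslant d}\C[x_1,\ldots,x_{i-1}]\,\partial_i .
\]
We grade $L$ by $\Z^d$, giving $x^m\partial_i$ the degree $m-e_i$. Then $L_0=0$ and the
support of $L$ is infinite. The vector fields that vanish at the origin form a graded
subalgebra $H$ with $\supp(L/H)=\{-e_1,\ldots,-e_d\}$. From
$[\partial_j,g\,\partial_i]=(\partial_jg)\,\partial_i$, we see that $H$ contains no
non-zero ideal of $L$, and that $L^{(j)}$ is the sum of the terms with $i>j$. So
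$\partial_d\in L^{(d-1)}\setminus H$, and no bound in Theorem~\ref{thm:lie} can be smaller
than $d$. We also have $\partial_2\in\gamma_n(L)$ for all $n$, so that $H$ contains no term
of the lower central series.

Let $q_1,\ldots,q_d$ be distinct primes and let $\alpha$ act on $L_a$ by the scalar
$q_1^{a_1}\cdots q_d^{a_d}$. Then $\alpha-1$ is bijective, and $f(\alpha)L=H$ for
$f(x):=(q_1x-1)\cdots(q_dx-1)$. So the same remarks apply to Corollary~\ref{cor:main}.
\end{ex}

\begin{ex}[Pauli gradings]\label{ex:pauli}
An abelian group that is not torsion-cyclic contains $(\Z/q\Z)^2$ for some prime $q$. Let
$X$ be the diagonal matrix of the $q$-th roots of unity $1,\zeta,\ldots,\zeta^{q-1}$ and
let $Y$ be the cyclic shift. The products $X^iY^j$ with $(i,j)\ne(0,0)$ form a basis of
$\mathfrak{sl}_q(\C)$ and define a $(\Z/q\Z)^2$-grading with zero neutral component. Since
$\mathfrak{sl}_q(\C)$ is perfect, the subring $H=0$ contains no term of the derived series.
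\end{ex}

\begin{ex}[Shifts]\label{ex:shift}
Let $L$ be the free complex Lie algebra on generators $x_n,y_n$ with $n\in\Z$, and let
$\alpha$ raise all indices by one. Every element involves only finitely many generators, so
$\alpha-1$ is injective. Let $H$ be the kernel of the epimorphism
$L\longrightarrow\mathfrak{sl}_2(\C)$ that sends every $x_n$ to $E_{12}$ and every $y_n$ to
$E_{21}$. Then $H$ contains $(\alpha-1)L$, but it contains no term of the derived series.
\end{ex}

\end{document}
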